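\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage{enumitem}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, total={6in, 8in}]{geometry}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\qf}{\mathfrak{q}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\Xf}{\mathfrak{X}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\DeclareMathOperator{\spa}{Spa}
\DeclareMathOperator{\spf}{Spf}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Tor}{Tor}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
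\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{The Hebbarkeitssätze for locally noetherian analytic adic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=15pt
\begin{abstract}
We study Riemann's two extension theorems on arbitrary normal locally noetherian analytic adic spaces. The second always holds, and is a case of a depth criterion for extending coherent cohomology classes. The first holds whenever the removed subspace is locally stably uniform or has noetherian rings of definition. It is false in general, even on a regular, excellent and stably uniform Jacobson surface over $\QQ_p$. As an application, de Jong's theorem on powerbounded functions holds for all normal excellent formal schemes.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

On a normal complex space, a holomorphic function defined away from an analytic subset $Z$ extends across $Z$ if it is bounded and $Z$ has codimension at least $1$ (the first Hebbarkeitssatz), or if $Z$ has codimension at least $2$ (the second). For rigid spaces, these are theorems of Bartenwerfer \cite{Bar} and Lütkebohmert \cite{Luet}. Ducros \cite[\S 2]{Duc} carried them over to Berkovich spaces. Over a perfectoid field, and when the complement of $Z$ is smooth, Shao \cite[Theorem 4.1]{Shao} recently supplemented the first theorem by an almost vanishing statement for $R^1\varprojlim$. There are also versions for perfectoid spaces, due to Scholze \cite{Sch}, André \cite{And} and Bhatt \cite{Bha}.

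Less is known for noetherian spaces which are not of finite type over a field. Lourenço \cite{Lou} proved both theorems for pseudorigid spaces, which are modelled on the analytic loci of formal schemes formally of finite type over a complete discrete valuation ring. His proof depends on the rigid case and on a Noether normalisation lemma. Nakazato and Shimomoto \cite[Theorem 4.14]{NS} have a form of the first theorem over general noetherian rings, but it concerns uncompleted localisations, where essential singularities do not occur.

The statements make sense on any locally noetherian analytic adic space. By this we mean an adic space covered by open affinoids $\spa(A,A^+)$ with $A$ a strongly noetherian Tate ring. We call such affinoids \emph{charts}, and call the space normal if the rings of its charts are normal. Our main result needs no base ring, and no excellence or Jacobson hypothesis.

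\begin{introthm}\label{main}
Let $X$ be a normal locally noetherian analytic adic space and let $Z\subseteq X$ be the Zariski closed subset defined by a coherent ideal $\Ic$.
\begin{description}[style=unboxed, leftmargin=0.2cm]
\item[First Hebbarkeitssatz] Suppose that $\codim_X Z\geq 1$ and that $X$ is covered by charts $W$ for which $\oh_X(W)/\Ic(W)$
\begin{enumerate}[label=\textup{(\alph*)}]
\item is stably uniform, or
\item has a noetherian ring of definition.
\end{enumerate}
Then $\oh_X^+(X)\to\oh_X^+(X\setminus Z)$ is bijective.
\item[Second Hebbarkeitssatz] Suppose that $\codim_X Z\geq 2$. Then $\oh_X(X)\to\oh_X(X\setminus Z)$ is bijective.
\end{description}
\end{introthm}

Condition (b) holds for every $Z$ when $X$ is open in the analytic locus of a locally noetherian formal scheme. In particular, Theorem \ref{main} contains the main theorem of \cite{Lou}. Condition (a) holds for every $Z$, with its reduced structure, in a rigid space over any nonarchimedean field \cite[6.2.4/1, 7.3.2/10]{BGR}, so the rigid theorems are contained in it as well. Neither of these cases is used in the proof.

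The second Hebbarkeitssatz is the case $d=2$ of the following analogue of theorems of Scheja \cite{Sche} for complex spaces and of Grothendieck \cite[Exposé III]{SGA2} for schemes.

\begin{introthm}\label{depth}
Let $X$ be a locally noetherian analytic adic space, $Z$ the Zariski closed subset defined by a coherent ideal $\Ic$, and $\Fc$ a coherent sheaf. For $d\geq 1$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\depth_{\Ic}\Fc\geq d$.
\item For every open $W\subseteq X$, the map $H^q(W,\Fc)\to H^q(W\setminus Z,\Fc)$ is bijective for $q\leq d-2$ and injective for $q=d-1$.
\end{enumerate}
\end{introthm}

One would like to remove conditions (a) and (b) from Theorem \ref{main}, at least for the Jacobson adic spaces of \cite[\S 3]{Lou}. This cannot be done, and the usual additional hypotheses on $X$ do not help.

\begin{introthm}\label{counter}
Over any complete discretely valued field $K$, there are a strongly noetherian Banach algebra $A$ and an element $T\in A$ with the following properties, where $X=\spa(A,A^\circ)$ and $Z=V(T)$.
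\begin{enumerate}[label=\textup{(\arabic*)}]
\item $A$ is a Jacobson-Tate ring in the sense of \cite[Definition 3.1]{Lou}.
\item For every nonempty rational subset $W\subseteq X$, the ring $\oh_X(W)$ is uniform and regular of dimension $2$. It is excellent if $K$ has characteristic $0$.
\item $Z$ is regular of codimension $1$.
\item Some element of $\oh_X^+(X\setminus Z)$ does not extend to a function on $X$.
\end{enumerate}
\end{introthm}

Here is an overview of the proofs. In this generality a neighbourhood of $Z$ need not retract onto $Z$, so Laurent expansions are not available. However, the open mapping theorem shows that a thin tube around $Z$ is a small perturbation of a product, and we work only with properties which survive small perturbations. For Theorem \ref{depth}, the property is exactness of a Koszul complex. For case (a), it is an inequality $\|u^2\|\geq\gamma\|u\|^2$, which gives Cauchy estimates independent of the radius. Case (b) is reduced to case (a) by flat descent from the completed local rings of a ring of definition, which are always excellent.

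The ring in Theorem \ref{counter} is the kernel of a surjective derivation from a Tate algebra onto a module on which $T$ acts injectively and with spectral radius zero. The use of derivations to cut out unusual noetherian subrings goes back to Ferrand and Raynaud \cite{FR}, and was developed by Olberding \cite{Olb}.

Finally, Lourenço observed that the first Hebbarkeitssatz implies de Jong's theorem \cite[Theorem 7.4.1]{deJong}. His deduction now gives that theorem with no finiteness condition over $\oh_K$.

\begin{introcor}\label{dJ}
Let $\Xf$ be a normal excellent formal scheme which is nowhere discrete, and let $Z$ be a Zariski closed subset of codimension at least $1$ in its analytic locus $\Xf_a$. Then $\oh_{\Xf}(\Xf)=\oh^+_{\Xf_a}(\Xf_a\setminus Z)$. In particular, $\oh_{\Xf}(\Xf)=\oh^+_{\Xf_\eta}(\Xf_\eta)$ for every normal excellent formal scheme which is flat over $\spf\oh_K$.
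\end{introcor}

\subsection*{Outline}
Section 2 fixes definitions and proves a perturbation lemma. Theorem \ref{depth} and the second Hebbarkeitssatz are proved in Section 3, and the first Hebbarkeitssatz in Section 4. Section 5 contains the counterexample, and Section 6 the proof of Corollary \ref{dJ}.

\subsection*{Notation}
Tate rings are complete, and $\varpi$ denotes a topologically nilpotent unit. A Tate ring $B$ is uniform if $B^\circ$ is bounded, and stably uniform if all its rational localisations are uniform. We write $K$ for a complete discretely valued field, with ring of integers $\oh_K$ and uniformiser $\pi$. The letter $Y$ stands for a variable or a finite tuple of variables.

\section{Normality, depth and norms}

Let $A$ be a strongly noetherian Tate ring and $X=\spa(A,A^+)$. We use the following standard facts (cf. \cite[\S\S 1--2]{Hub94}, \cite[\S 3.3]{HubBS}).
\begin{enumerate}[label=(F\arabic*)]
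\item A continuous linear surjection between complete metrisable modules over a Tate ring is open. Finite $A$-modules have a canonical complete topology, and linear maps between them are continuous and strict, with closed image.
\item If $f_0,\dots,f_m$ generate the unit ideal, then the ring of the rational subset $\{|f_i|\leq|f_0| \text{ for all } i\}$ is $A\langle Y_1,\dots,Y_m\rangle/(f_0Y_i-f_i)$. It is strongly noetherian and flat over $A$. Finite rational covers are faithfully flat.
\item The coherent sheaves on $X$ are the sheaves $\widetilde M$ attached to finite $A$-modules $M$. They have no higher cohomology on rational subsets.
\end{enumerate}

\begin{defn}
Let $X$ be a locally noetherian analytic adic space, $Z=V(\Ic)$ a Zariski closed subset and $\Fc$ a coherent sheaf.
\begin{enumerate}
\item $X$ is normal if $\oh_X(W)$ is normal for every chart $W$.
\item $\codim_XZ\geq c$ if, for every chart $W$, all primes of $\oh_X(W)$ containing $\Ic(W)$ have height at least $c$.
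\item $\depth_{\Ic}\Fc\geq d$ if, for every chart $W$, there are $g_1,\dots,g_d\in\Ic(W)$ such that each $g_i$ acts injectively on $\Fc(W)/(g_1,\dots,g_{i-1})\Fc(W)$. Such a sequence is called weakly regular.
\end{enumerate}
\end{defn}

A point lying in two charts has a neighbourhood which is rational in both. By (F2) and faithfully flat descent, it is therefore enough to check (1) and (2) on the rational subsets of the charts in one cover. In particular, a Jacobson adic space which is normal in the sense of \cite{Lou} is normal in our sense, by \cite[Proposition 3.14]{Lou}.

Given a ring of definition $A_0\subseteq A$ containing $\varpi$, put $\|a\|=\inf\{2^{-n}:n\in\ZZ,\ a\in\varpi^nA_0\}$. Modules of restricted power series or Laurent series receive the Gauss norm, and quotients receive the quotient norm. All these norms satisfy $\|\varpi x\|=\frac12\|x\|$. They take values in $2^{\ZZ}\cup\{0\}$, so an element of a quotient always has a lift of the same norm.

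\begin{lem}\label{perturb}
Let $M'\xrightarrow{u}M\xrightarrow{v}M''$ be an exact sequence of finite $A$-modules. There is an $\varepsilon>0$ such that every complex of bounded $A$-linear maps
\[M'\langle Y\rangle\xrightarrow{u'}M\langle Y\rangle\xrightarrow{v'}M''\langle Y\rangle\]
with $\|u'-u\|\leq\varepsilon$ and $\|v'-v\|\leq\varepsilon$ is exact.
\end{lem}

\begin{proof}
Apply (F1) first to $v$ and then to $u$. This gives a constant $C$ such that for each $x\in M$ there is a $y\in M'$ with $\|y\|\leq C\|x\|$ and $\|x-uy\|\leq C\|vx\|$. The same holds for power series, coefficient by coefficient. Take $\varepsilon=1/(2C)$. If $v'x=0$, then $\|vx\|\leq\varepsilon\|x\|$, and so $\|x-u'y\|\leq\frac12\|x\|$. The element $x-u'y$ is again killed by $v'$. Iterating and summing, we obtain a preimage of $x$ under $u'$.
\end{proof}

\section{The second Hebbarkeitssatz}

We first treat the vanishing locus of a weakly regular sequence.

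\begin{prop}\label{koszul}
Let $X=\spa(A,A^+)$ be a chart, $M$ a finite $A$-module and $g_1,\dots,g_d\in A$ a weakly regular sequence on $M$. Then $H^q_{V(g_1,\dots,g_d)}(X,\widetilde M)=0$ for $q<d$.
\end{prop}

\begin{proof}
Fix $n$ and put $h_i=\varpi^{-n}g_i$. For $J\subseteq\{1,\dots,d\}$, let $W_J$ be the rational subset on which $|h_j|\geq1$ for all $j\in J$, and let $U_n=\bigcup_iW_{\{i\}}$. By (F3), the groups $H^q_{X\setminus U_n}(X,\widetilde M)$ are computed by the augmented \v{C}ech complex $\check C$, where $\check C^q=\bigoplus_{|J|=q}\widetilde M(W_J)$.

Consider the complexes
\[P_i=\bigl[A\oplus A\langle Y_i\rangle\to A\langle Y_i\rangle\bigr],\qquad(a,\phi)\mapsto a+(h_iY_i-1)\phi,\]
in degrees $0$ and $1$, and put $P=M\widehat\otimes_AP_1\widehat\otimes_A\cdots\widehat\otimes_AP_d$. We compute the cohomology of $P$ in two ways.

First, $P$ is the total complex of a double complex whose $q$-th column is the sum, over $|J|=q$, of the Koszul chain complexes of $(h_jY_j-1)_{j\in J}$ on $M\langle Y_j:j\in J\rangle$. Dividing this module by some of the elements $h_jY_j-1$ leaves a module of power series in the remaining variables, with coefficients in some $\widetilde M(W_{J'})$. Each remaining $h_jY_j-1$ is injective on it, as one sees from the term of lowest degree in $Y_j$. So the Koszul complex attached to $J$ resolves $\widetilde M(W_J)$, and $P$ is quasi-isomorphic to $\check C$.

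Second, let $\tau_i$ be the operator $\phi\mapsto(\phi-\phi|_{Y_i=0})/Y_i$, which has norm at most $1$. The identity
\[a+(h_iY_i-1)\phi=(a-\phi(0))+Y_i\,(h_i-\tau_i)\phi\]
shows that $P_i$ is the topological direct sum of the contractible complex $[A\xrightarrow{1}A]$ and the complex $[A\langle Y_i\rangle\xrightarrow{h_i-\tau_i}A\langle Y_i\rangle]$. Hence $P$ is homotopy equivalent to the Koszul cochain complex of the commuting operators $g_i-\varpi^n\tau_i$ on $M\langle Y_1,\dots,Y_d\rangle$.

The Koszul cochain complex of $g_1,\dots,g_d$ on $M$ is exact in degrees less than $d$. By Lemma \ref{perturb}, we conclude that $H^q_{X\setminus U_n}(X,\widetilde M)=0$ for $q<d$ and all large $n$. The $U_n$ increase to $X\setminus V(g_1,\dots,g_d)$, so
\[R\Gamma_{V(g_1,\dots,g_d)}(X,\widetilde M)=R\varprojlim_n R\Gamma_{X\setminus U_n}(X,\widetilde M)\]
is also concentrated in degrees at least $d$.
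\end{proof}

\begin{proof}[Proof of Theorem \ref{depth}]
Condition (ii) says that $H^q_{Z\cap W}(W,\Fc)=0$ for all $W$ and all $q<d$. This is equivalent to the vanishing of the sheaves $\Hc^q_Z(\Fc)$ for $q<d$. We may thus work on a chart, with $\Fc=\widetilde M$ and $\Ic=\widetilde I$.

Suppose that $g_1,\dots,g_d\in I$ is weakly regular on $M$, and let $Z'\supseteq Z$ be its vanishing locus. By flatness, Proposition \ref{koszul} applies on every rational subset. So $R\underline\Gamma_{Z'}\Fc$ is concentrated in degrees at least $d$, and the same follows for $R\underline\Gamma_Z\Fc=R\underline\Gamma_ZR\underline\Gamma_{Z'}\Fc$.

Conversely, suppose that $\Hc^q_Z(\Fc)=0$ for $q<d$. An element of $M$ killed by $I$ is a section supported in $Z$, hence is zero. By prime avoidance, some $g\in I$ acts injectively on $M$. The long exact sequence gives $\Hc^q_Z(\Fc/g\Fc)=0$ for $q<d-1$, and we conclude by induction on $d$.
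\end{proof}

\begin{proof}[Proof of the second Hebbarkeitssatz]
Normal noetherian rings satisfy Serre's condition $(S_2)$. Thus $\codim_XZ\geq2$ implies $\depth_{\Ic}\oh_X\geq2$, and Theorem \ref{depth} applies.
\end{proof}

In the same way, the case $d=1$ shows that a function on a normal space is determined by its restriction to the complement of a Zariski closed subset of codimension at least $1$. Extensions are therefore unique, and may be constructed locally.

\section{The first Hebbarkeitssatz}

We begin with a principal divisor, where normality plays no role. Let $X=\spa(A,A^+)$ be a chart and $g\in A$ a nonzerodivisor. By (F1), there is a constant $C\geq1$ such that
\begin{equation}\label{below}
\|a\|\leq C\|ga\|\qquad\text{for all }a\in A.
\end{equation}
The same inequality holds for series with coefficients in $A$. Put
\[U_n=\{|g|\geq|\varpi^n|\},\qquad V_n=\{|g|\leq|\varpi^n|\},\qquad W_n=U_n\cap V_n,\]
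so that $X\setminus V(g)=\bigcup_nU_n$. We use the quotient norms on
\[\oh_X(U_n)=A\langle Y\rangle/(gY-\varpi^n)\qquad\text{and}\qquad\oh_X(W_n)=A\langle T^{\pm1}\rangle/(g-\varpi^nT).\]

\begin{lem}\label{isometry}
If $2^m>C$, then $A\to\oh_X(U_m)$ is an isometry. Moreover, an element of $A$ whose restriction lies in $\oh_X^+(X\setminus V(g))$ belongs to $A^+$.
\end{lem}

\begin{proof}
Let $a\in A$. Any lift of its image to $A\langle Y\rangle$ has the form
\[\psi=a+(gY-\varpi^m)\phi=(a-\varpi^m\phi(0))+Y(g\phi-\varpi^m\tau\phi),\]
where $\tau\phi=(\phi-\phi(0))/Y$. By \eqref{below}, the second summand has norm $\|g\phi\|$, which is at least $\|\varpi^m\phi(0)\|$. Hence $\|\psi\|\geq\|a\|$, which proves the first claim.

Now suppose that $a$ restricts to an element of $\oh_X^+(U_{m+1})$. This ring is the integral closure of $A^+[\varpi^{m+1}/g]+\oh_X(U_{m+1})^{\circ\circ}$. On $U_m$, the function $\varpi^{m+1}/g$ is topologically nilpotent and $a$ is powerbounded. Restricting an integral equation, we thus find a monic polynomial $p$ over $A^+$ such that $p(a)$ is topologically nilpotent in $\oh_X(U_m)$. By the first claim, $p(a)\in A^{\circ\circ}\subseteq A^+$. So $a$ is integral over $A^+$, and lies in $A^+$.
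\end{proof}

The next lemma replaces the Cauchy estimates. What matters is that its constant does not depend on $n$.

\begin{lem}\label{cauchy}
Suppose that $B=A/gA$ is uniform. There is a $\gamma>0$ such that, for all large $n$, every powerbounded element of $\oh_X(W_n)$ has norm at most $\gamma^{-1}$.
\end{lem}

\begin{proof}
The norm of $B$ is equivalent to its spectral seminorm, which is a supremum of multiplicative seminorms \cite[Theorem 1.3.1]{Berk}. Taking their Gauss extensions, we see that the norm of $B\langle T^{\pm1}\rangle$ is equivalent to a power-multiplicative one. So there is a $\gamma\in(0,1]$ with $\|w^2\|\geq\gamma\|w\|^2$ for all $w\in B\langle T^{\pm1}\rangle$.

Let $n$ be so large that $\rho=2^{-n}C<\gamma$, and denote reduction modulo $g$ by a bar. We make two observations.

First, if $\psi\in A\langle T^{\pm1}\rangle$ lifts $u\in\oh_X(W_n)$ and $\|\psi\|=\|u\|$, then $\|\bar\psi\|=\|u\|$. Otherwise we could write $\psi=\psi_1+g\phi$ with $\|\psi_1\|<\|u\|$. Then $\|\phi\|\leq C\|u\|$ by \eqref{below}, and $\psi_1+\varpi^nT\phi$ would be a lift of $u$ of norm less than $\|u\|$.

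Second, if $\chi=(g-\varpi^nT)\phi$, then $\|\bar\chi\|\leq\rho\|\chi\|$. Indeed, \eqref{below} gives $\|\chi\|=\|g\phi\|\geq C^{-1}\|\phi\|$, whereas $\|\bar\chi\|\leq2^{-n}\|\phi\|$.

Now let $\psi$ and $\psi'$ be lifts of $u$ and $u^2$ of minimal norm. The second observation applies to $\chi=\psi^2-\psi'$, which has norm at most $\|u\|^2$. Therefore
\[\gamma\|u\|^2=\gamma\|\bar\psi\|^2\leq\|\bar\psi^2\|\leq\max\bigl(\|u^2\|,\rho\|u\|^2\bigr).\]
Since $\rho<\gamma$, we get $\|u^2\|\geq\gamma\|u\|^2$ for every $u\in\oh_X(W_n)$. By induction, $\gamma\|u^{2^j}\|\geq(\gamma\|u\|)^{2^j}$. If $u$ is powerbounded, this forces $\gamma\|u\|\leq1$.
\end{proof}

\begin{prop}\label{principal}
If $A/gA$ is uniform, then $A^+\to\oh_X^+(X\setminus V(g))$ is bijective.
\end{prop}

\begin{proof}
Let $f\in\oh_X^+(X\setminus V(g))$. For large $n$, Lemma \ref{cauchy} gives a convergent expansion
\[f|_{W_n}=\sum_{i\in\ZZ}c_{n,i}\,(g/\varpi^n)^i,\qquad c_{n,i}\in A,\quad\|c_{n,i}\|\leq\gamma^{-1}.\]
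The terms with $i\geq0$ define $f_n^+\in\oh_X(V_n)$, and those with $i<0$ define $f_n^-\in\oh_X(U_n)$. The functions $f_n^+$ and $f-f_n^-$ agree on $W_n$, so they glue to an element $a_n\in A$.

As in the proof of \cite[Theorem 4.2]{Bha}, the polar parts become small on a fixed $U_m$. Indeed, for $n\geq m$ we have $\varpi^n/g=\varpi^{n-m}\cdot\varpi^m/g$, and so
\[\|f-a_n\|=\|f_n^-\|\leq\gamma^{-1}2^{m-n}\qquad\text{in }\oh_X(U_m).\]
By Lemma \ref{isometry}, the $a_n$ converge in $A$. The limit agrees with $f$ on every $U_m$. By the same lemma, it is the only such element and it lies in $A^+$.
\end{proof}

We need two further lemmata for case (b). The first is a standard consequence of excellence.

\begin{lem}\label{excellent}
Let $R$ be an excellent ring, $\varpi\in R$ a nonzerodivisor, $\widehat R$ the $\varpi$-adic completion and $A=\widehat R[1/\varpi]$. If $R[1/\varpi]$ is normal, then so is every rational localisation of $A$. If $R[1/\varpi]$ is reduced, then $A$ is stably uniform.
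\end{lem}

\begin{proof}
By approximation and scaling, a rational subset can be defined by elements $f_0,\dots,f_m\in R$, with $f_m$ a power of $\varpi$. Its ring is then $\widehat D[1/\varpi]$, where $D=R[f_1/f_0,\dots,f_m/f_0]$ is an excellent subring of $D[1/\varpi]=R[1/\varpi f_0]$. The map $D\to\widehat D$ is regular \cite[7.8.3 (v)]{EGA}, and normality ascends along regular maps. This proves the first claim.

In the reduced case, the normalisation $D'$ of $D$ is finite over $D$. Its completion $\widehat{D'}$ is normal, $\varpi$-torsion free, and a finite extension of $\widehat D$. A powerbounded element of $\widehat D[1/\varpi]$ is integral over the noetherian ring $\widehat D$. It therefore lies in $\widehat{D'}\cap\widehat D[1/\varpi]$, which is a finite $\widehat D$-module and hence bounded.
\end{proof}

\begin{lem}\label{tube}
Let $X=\spa(A,A^+)$ be a chart and $I=(g_1,\dots,g_r)$ an ideal such that $A/I$ has a noetherian ring of definition $B_0$. For large $n$, the ring of the rational subset $W=\{|g_i|\leq|\varpi^n|\text{ for all }i\}$ has a noetherian ring of definition.
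\end{lem}

\begin{proof}
Replacing $B_0$ by the finite $B_0$-algebra $B_0[\varpi]$, we may assume that it contains the image of $\varpi$. Let $N$ be the set of $a\in A$ with $\|a\|\leq c$ whose image lies in $B_0$, where $c\geq1$ is so large that $N\to B_0$ is onto. This is a bounded open subgroup which contains $1$ and is stable under $\varpi$. By (F1), for large $n$ we have
\begin{equation}\label{absorb}
\{a\in I:\|a\|\leq c^2\}\subseteq\varpi\sum\nolimits_it_iN,\qquad\text{where }t_i=g_i/\varpi^n.
\end{equation}
Let $D\subseteq\oh_X(W)$ consist of the sums $\sum_\alpha a_\alpha t^\alpha$ with $a_\alpha\in N$ tending to zero. It is a bounded open subgroup, and in particular closed. Given $a,b\in N$, choose $e\in N$ with $e\equiv ab$ modulo $I$. Then $ab\in e+\varpi D$ by \eqref{absorb}. Hence $D$ is a ring of definition of $\oh_X(W)$. Since \eqref{absorb} also sends $N\cap I$ into $\varpi D$, the map $N\to D/\varpi D$ induces a ring homomorphism $B_0\to D/\varpi D$. The $t_i$ generate $D/\varpi D$ over $B_0$, so this quotient is noetherian. As $D$ is $\varpi$-adically complete, it is noetherian too.
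\end{proof}

\begin{proof}[Proof of the first Hebbarkeitssatz]
We may assume that $X=\spa(A,A^+)$ is a chart and that $Z=V(I)$, where $A/I$ satisfies (a) or (b). Let $f\in\oh_X^+(X\setminus Z)$. The ideal $I$ contains a nonzerodivisor, so by Lemma \ref{isometry} it is enough to extend $f$ to an element of $A$.

\begin{description}[style=unboxed,leftmargin=0cm]
\item[Step 1] We treat case (a). We may assume that $A$ is a domain, so that $I\neq0$. The primes at which $I$ is not locally principal form a closed set, defined by an ideal $J\supseteq I$. As $A$ is normal, all these primes have height at least $2$.

Let $x\in X\setminus V(J)$. There are $g,h\in A$ with $h(x)\neq0$ and $IA[1/h]=gA[1/h]$. For large $l$, the rational subset $W=\{|h|\geq|\varpi^l|\}$ contains $x$. By flatness, $g$ is a nonzerodivisor in $\oh_X(W)$. Moreover $\oh_X(W)/(g)$ is a rational localisation of $A/I$, hence is uniform. By Proposition \ref{principal}, $f$ extends to $W$. These extensions glue to a function on $X\setminus V(J)$, which extends to $X$ by the second Hebbarkeitssatz.

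\item[Step 2] From now on we are in case (b). It is enough to extend $f$ to a neighbourhood of $Z$. By Lemma \ref{tube}, we may thus assume that $A$ has a noetherian ring of definition $A_0$, and we choose $\varpi$ in it. Fix a nonzerodivisor $g\in I\cap A_0$. By uniqueness of extensions, it suffices to find an element of $A$ which agrees with $f$ on $X\setminus V(g)$.

Let $\mf$ be a maximal ideal of $A_0$, which necessarily contains $\varpi$, and let $R$ be the $\mf$-adic completion of $A_0$. It is excellent, flat over $A_0$ and $\varpi$-adically complete. We give it the $\varpi$-adic topology and form the Tate ring $A'=R[1/\varpi]$. There is a morphism $X'=\spa(A',A'^\circ)\to X$.

\item[Step 3] We claim that $A'$ is normal. We use Berthelot's exhaustion of the tube of $\mf$ (cf. \cite[\S 7.1]{deJong}). Put $D_j=A_0[\mf^j/\varpi]\subseteq A$. By flatness, $D_j\otimes_{A_0}R=R[\mf^j/\varpi]\subseteq A'$. Since $D_j/\varpi^lD_j$ is killed by $\mf^{jl}$, the rings $D_j$ and $R[\mf^j/\varpi]$ have the same $\varpi$-adic completion. So $A_j=\widehat{D_j}[1/\varpi]$ is a rational localisation of both $A$ and $A'$. It is therefore normal, because $X$ is, and flat over $A'$.

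Let $\nf$ be a maximal ideal of $A'$. The noetherian local domain $\bar R=R/(\nf\cap R)$ becomes a field after inverting $\varpi$, so it has dimension $1$. Hence $\mf^j\bar R\subseteq\varpi\bar R$ for some $j$. As $\bar R$ is $\varpi$-adically complete, $A'\to A'/\nf$ factors through $A_j$. Thus $A'_{\nf}$ has a flat local homomorphism to a normal local ring, and is normal. This proves the claim.

By Lemma \ref{excellent}, the space $X'$ is normal and $A'/\sqrt{gA'}$ is stably uniform. Step 1 now shows that the pullback of $f$ to $X'\setminus V(g)$ comes from $A'$.

\item[Step 4] It remains to descend. Let $m$ be as in Lemma \ref{isometry} and put $D=A_0[\varpi^m/g]\subseteq A[1/g]$, so that $\oh_X(U_m)=\widehat D[1/\varpi]$. For $l\geq0$, consider the $A_0$-module
\[Q_l=\oh_X(U_m)/(A+\varpi^l\widehat D)=A[1/g]/(A+\varpi^lD).\]
The second description shows that $Q_l\otimes_{A_0}R$ is the corresponding module for $X'$. By Step 3, the class of $f$ in $Q_l$ vanishes in $Q_l\otimes_{A_0}R$. Since $R$ is faithfully flat over $(A_0)_{\mf}$, this class vanishes in $(Q_l)_{\mf}$. This holds for every $\mf$, so the class is zero.

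Letting $l$ vary, we see that $f|_{U_m}$ lies in the closure of $A$. By Lemma \ref{isometry}, it comes from a unique element of $A$. This element does not depend on $m$, and it extends $f$.\qedhere
\end{description}
\end{proof}

\section{A counterexample}

In this section we prove Theorem \ref{counter}. All norms are now norms of $K$-Banach spaces. An operator $\theta$ is called quasi-nilpotent if $\|\theta^n\|^{1/n}\to0$.

Let $\Lambda$ be the set $K^{\NN}$. Let $L$ be the completion of the rational function field $K(t_\lambda:\lambda\in\Lambda)$ for the Gauss norm, and let $E\supseteq L\langle x\rangle$ be the completion of $L(x)$ for the Gauss norm. Both fields have uniformiser $\pi$. Let $\Omega=c_0(\ZZ,E)$ be the $E$-Banach space with orthonormal basis $(e_n)_{n\in\ZZ}$, and define
\[\theta:\Omega\to\Omega,\qquad\theta e_n=\pi^{|n|}e_{n+1}.\]
This operator is injective and has dense image. It is quasi-nilpotent, since $\|\theta^n\|=|\pi|^{\lfloor n^2/4\rfloor}$.

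Because $\Lambda^{\NN}$ has the same cardinality as $\Lambda$, so do $L$, $E$ and $\Omega$. We may therefore index the unit ball of $\Omega$ as $(\omega_\lambda)_{\lambda\in\Lambda}$. The $K$-derivation on $K(t_\lambda:\lambda\in\Lambda)$ given by $\partial t_\lambda=\omega_\lambda$ satisfies $\|\partial a\|\leq|a|$. This is clear for polynomials and follows in general from the quotient rule. So it extends to a derivation $\partial:L\to\Omega$. By scaling, every $\omega\in\Omega$ equals $\partial a$ for some $a\in L$ with $|a|=\|\omega\|$.

Let $H=L\langle x,T\rangle$ act on $\Omega$, with $L\langle x\rangle$ acting through $E$ and $T$ acting as $\theta$. For a tuple of variables $Y$, possibly empty, put $S=H\langle Y\rangle$. Extend $\partial$ to a derivation of norm at most $1$ which kills all the variables:
\[\delta:S\to\Omega\langle Y\rangle,\qquad\delta\Bigl(\sum a_{ij\alpha}x^iT^jY^\alpha\Bigr)=\sum x^i\theta^j(\partial a_{ij\alpha})Y^\alpha.\]
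Every element of $\Omega\langle Y\rangle$ has a preimage of the same norm.

\begin{defn}
We let $A$ be the kernel of $\delta:H\to\Omega$. It is a closed subalgebra of $H$ containing $K\langle x,T\rangle$.
\end{defn}

Writing $R=A\langle Y\rangle$, we have an exact sequence of $R$-modules
\begin{equation}\label{ses}
0\to R\to S\xrightarrow{\delta}\Omega\langle Y\rangle\to0.
\end{equation}
Our first task is to show that $R$ is noetherian. We start with a form of Nakayama's lemma.

\begin{lem}\label{nakayama}
Let $M$ and $N$ be $K$-Banach spaces, each with a bounded operator $T$, and let $u:M\to N$ be a bounded $K[T]$-linear map. If $T$ is quasi-nilpotent on $N$ and $N=u(M)+TN$, then $u$ is surjective.
\end{lem}

\begin{proof}
By the open mapping theorem, there is a $C\geq1$ such that every $y\in N$ can be written as $u(m_0)+Ty_1$ with $\|m_0\|,\|y_1\|\leq C\|y\|$. Repeating this $n$ times gives
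\[y=u\Bigl(\sum_{i<n}T^im_i\Bigr)+T^ny_n,\qquad\|m_i\|,\|y_n\|\leq C^n\|y\|.\]
Fix $n$ with $C^n\|T^n\|\leq\frac12$ on $N$. The error term then has norm at most $\frac12\|y\|$, and successive approximation gives a preimage of $y$.
\end{proof}

\begin{lem}\label{ode}
For every $l\times l$ matrix $\Xi$ with entries in $\Omega\langle Y\rangle$, the map $\nabla:S^l\to\Omega\langle Y\rangle^l$ given by $\nabla c=\delta c+\Xi c$ is surjective.
\end{lem}

\begin{proof}
Since $\theta$ has dense image, we can write $\Xi=\Xi_0+\theta\Xi_1$ with $\|\Xi_0\|<1$. As $\delta$ admits preimages of the same norm, $c\mapsto\delta c+\Xi_0c$ is surjective by successive approximation. So $\nabla$ is surjective modulo $\theta$. It is also $K[T]$-linear, and Lemma \ref{nakayama} applies.
\end{proof}

\begin{lem}\label{flat}
The $S$-module $\Omega\langle Y\rangle$ is flat.
\end{lem}

\begin{proof}
We first show that $Q=\Omega\langle Y\rangle/\theta\,\Omega\langle Y\rangle$ is flat over $S/TS=L\langle x,Y\rangle$. We have $\Omega\langle Y\rangle=c_0(\ZZ,E\langle Y\rangle)$. Let $N$ be a finite $E\langle Y\rangle$-module. By (F1), tensoring a resolution of $N$ by finite free modules with $\Omega\langle Y\rangle$ gives a resolution of $c_0(\ZZ,N)$. The shift $\theta$ is injective on $c_0(\ZZ,N)$, so $\Tor_1^{E\langle Y\rangle}(N,Q)=0$. Thus $Q$ is flat over $E\langle Y\rangle$. In turn, $L^\circ\langle x,Y\rangle\to E^\circ\langle Y\rangle$ is a map of noetherian, $\pi$-torsion free, $\pi$-adically complete rings which is a localisation modulo $\pi$. It is flat by the local criterion, and our assertion on $Q$ follows.

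Since $T$ acts injectively on $S$ and on $\Omega\langle Y\rangle$, every $S/TS$-module $N$ satisfies
\[\Tor_1^S(N,\Omega\langle Y\rangle)=\Tor_1^{S/TS}(N,Q)=0.\]
It remains to prove that $G=\Tor_1^S(S/\pf,\Omega\langle Y\rangle)$ vanishes for primes $\pf$ not containing $T$. The exact sequence $0\to S/\pf\xrightarrow{T}S/\pf\to S/(\pf,T)\to0$ shows that $G=TG$. A free resolution of $S/\pf$ presents $G$ as the cokernel of a bounded $S$-linear map from some $\Omega\langle Y\rangle^l$ to a closed submodule of some $\Omega\langle Y\rangle^m$. By Lemma \ref{nakayama}, $G=0$.
\end{proof}

\begin{prop}\label{noetherian}
Every ideal $J\subseteq R$ is finitely generated and satisfies $JS\cap R=J$. In particular, $A$ is strongly noetherian.
\end{prop}

\begin{proof}
The Tate algebra $S$ is noetherian. Choose a row vector $f=(f_1,\dots,f_m)$ of elements of $J$ generating $JS$, and a matrix $\sigma$ such that $S^l\xrightarrow{\sigma}S^m\xrightarrow{f}S$ is exact. Let $h\in JS\cap R$ and write $h=fb$ with $b\in S^m$.

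Applying $\delta$ to $h=fb$ and to $f\sigma=0$ gives $f\,\delta b=0$ and $f\,\delta\sigma=0$. By Lemma \ref{flat}, we can write $\delta b=\sigma\eta$ and $\delta\sigma=\sigma\Xi$, where the vector $\eta$ and the matrix $\Xi$ have entries in $\Omega\langle Y\rangle$. By Lemma \ref{ode}, there is a $c\in S^l$ with $\delta c+\Xi c=\eta$. Then
\[\delta(b-\sigma c)=\sigma(\eta-\Xi c-\delta c)=0.\]
So $b-\sigma c\in R^m$, and $h=f(b-\sigma c)$. We have shown that $JS\cap R\subseteq(f_1,\dots,f_m)R\subseteq J$, which proves both claims.
\end{proof}

Let $\Ec$ be the closure of $E[\theta]$ in the algebra of bounded operators on $\Omega$. It is commutative, so its quasi-nilpotent elements form a closed proper ideal $\mathcal N$. This ideal contains $\theta$, so $E$ is dense in $\Ec/\mathcal N$, and hence $\Ec=E\oplus\mathcal N$. Write $\xi:\Ec\to E$ for the projection. An element $e\in\Ec$ is invertible if $\xi(e)\neq0$, powerbounded if $|\xi(e)|\leq1$, and topologically nilpotent if $|\xi(e)|<1$. The ring $H$ acts on $\Omega$ through $\Ec$, and $\xi(h)=h(x,0)$ for $h\in H$.

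\begin{lem}\label{maximal}
Every maximal ideal $\nf\subseteq R$ contains an element $v\in A$ with $\xi(v)\neq0$. For any such $v$ and all $j\geq1$, the maps $A/v^jA\to H/v^jH$ and $R/v^jR\to S/v^jS$ are isomorphisms of topological rings.
\end{lem}

\begin{proof}
By Proposition \ref{noetherian}, $\nf=\mathfrak N\cap R$ for some maximal ideal $\mathfrak N$ of $S$. As $S/\mathfrak N$ is finite over $L$, there is a nonzero $P\in L[x]\cap\mathfrak N$. It is not a unit in $L\langle x\rangle$. By Lemma \ref{ode}, the map
\[H\to\Omega,\qquad h\mapsto\delta(P^2h)=P^2\bigl(\delta h+h\cdot2P^{-1}\delta P\bigr)\]
is surjective. Choose $h$ with $\delta(P^2h)=-\delta P$. Then $v=P(1+Ph)$ lies in $A\cap\mathfrak N$, and $\xi(v)=P\cdot(1+P\,h(x,0))\neq0$.

Such a $v$ acts invertibly on $\Omega$ and on $\Omega\langle Y\rangle$. The last claim follows from \eqref{ses}, the snake lemma and (F1).
\end{proof}

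Put $X=\spa(A,A^\circ)$. Let $W\subseteq X$ be the rational subset defined by $f_0,\dots,f_m\in A$ as in (F2). Take $Y=(Y_1,\dots,Y_m)$ and $u_i=f_0Y_i-f_i$, so that $\oh_X(W)=R/(u_1,\dots,u_m)$. Then $H_W=S/(u_1,\dots,u_m)$ is the ring of a rational subdomain of the closed bidisc over $L$.

\begin{lem}\label{rational}
If $|\xi(f_i)|>|\xi(f_0)|$ for some $i$, then $\oh_X(W)=H_W$. Otherwise there is an exact sequence of $\oh_X(W)$-modules and continuous maps
\[0\to\oh_X(W)\to H_W\to\Omega\to0,\]
in which $\oh_X(W)$ acts on $\Omega$ through a homomorphism of $A$-algebras $\oh_X(W)\to\Ec$.
\end{lem}

\begin{proof}
Taking Koszul homology in \eqref{ses} gives an exact sequence
\[H_1(u;\Omega\langle Y\rangle)\to\oh_X(W)\to H_W\to H_0(u;\Omega\langle Y\rangle)\to0.\]
In the first case, $f_i$ is invertible in $\Ec$ and $f_0/f_i$ is topologically nilpotent there. So $u_i$ is a unit of $\Ec\langle Y\rangle$, and both Koszul groups vanish.

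In the second case, $\xi(f_0)\neq0$ because $f_0,\dots,f_m$ generate the unit ideal, and the elements $\phi_i=f_i/f_0\in\Ec$ are powerbounded. The substitution $Y_i\mapsto Y_i+\phi_i$ is a topological automorphism of $\Omega\langle Y\rangle$ which turns $u_i$ into $f_0Y_i$. Hence $H_1=0$, and evaluation at $Y_i=\phi_i$ identifies $H_0$ with $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
We know from Proposition \ref{noetherian} that $A$ is strongly noetherian.
\begin{description}[style=unboxed,leftmargin=0cm]
\item[Step 1] Being Jacobson-Tate means that the residue fields of $A$ at maximal ideals are complete nonarchimedean fields, and that maximal ideals of $A$-algebras topologically of finite type contract to maximal ideals. It is enough to consider a maximal ideal $\nf$ of $R=A\langle Y\rangle$. With $v$ as in Lemma \ref{maximal}, the map $A/vA\to R/vR$ is a map of $L$-affinoid algebras. So $\nf\cap A$ is maximal, and $R/\nf$ is a finite extension of $L$ with its usual topology. This proves (1).

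\item[Step 2] Let $W$ be a nonempty rational subset. By Lemma \ref{rational} and the open mapping theorem, $\oh_X(W)$ is a closed subring of $H_W$ with the subspace topology. Reduced affinoid algebras are uniform \cite[6.2.4/1]{BGR}, so $\oh_X(W)$ is uniform.

By Lemma \ref{maximal}, every maximal ideal of $\oh_X(W)$ contains an element $v\in A$ with $\xi(v)\neq0$, and $\oh_X(W)/(v^j)=H_W/(v^j)$ for all $j$. So the completed local ring at this maximal ideal is that of the bidisc at a classical point. It follows that $\oh_X(W)$ is regular of dimension $2$, and that $\oh_X(W)/(T)$ is zero or regular of dimension $1$. In particular, (3) holds.

\item[Step 3] Suppose that $K$ has characteristic $0$. We show that $B=\oh_X(W)$ is excellent. Affinoid algebras are excellent \cite{Kie}, so we may assume that we are in the second case of Lemma \ref{rational}. The kernel $\qf$ of $B\to\Ec\to E$ is a prime containing $T$. By Step 2 it is not maximal, so its height is at most $1$.

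Let $\pf$ be a nonminimal prime of $B$. If $T\in\pf$, then $B/\pf$ is a quotient of a regular $\QQ$-algebra of dimension $1$, and is excellent \cite[7.8.3]{EGA}. If $T\notin\pf$, then $\pf\not\subseteq\qf$. An element $w\in\pf\setminus\qf$ acts invertibly on $\Omega$, so $B/wB=H_W/wH_W$, and $B/\pf$ is again excellent.

Hence the formal fibres of $B$ over nonminimal primes are geometrically regular. Those over minimal primes are localisations of regular rings, and are geometrically regular because the characteristic is $0$. Every integral quotient of $B$ is regular on a dense open set, which for a $\QQ$-algebra implies the condition J-2 \cite[6.12.4]{EGA}. Finally, regular rings are universally catenary. This completes the proof of (2).

\item[Step 4] Since $\xi(T)=0$, the rational subsets $U_n=\{|\pi^n|\leq|T|\}$ fall under the first case of Lemma \ref{rational}. So $\oh_X(U_n)=H_{U_n}$, compatibly with restriction. Choose $\lambda$ with $\omega_\lambda\neq0$. The element $\pi t_\lambda\in L$ is topologically nilpotent in each $H_{U_n}$, and so defines an element of $\oh_X^+(X\setminus Z)$. Suppose that it extended to $a\in A$. As $H\to H_{U_n}$ is injective, we would have $a=\pi t_\lambda$ in $H$. But $\delta a=0$, whereas $\delta(\pi t_\lambda)=\pi\omega_\lambda\neq0$. This proves (4).\qedhere
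\end{description}
\end{proof}

\begin{rem}
No normal Jacobson adic space of Krull dimension $1$ gives a counterexample. On such a space, the reduced ring of $Z$ is locally a finite product of nonarchimedean fields, so condition (a) of Theorem \ref{main} holds.
\end{rem}

\section{Applications to formal schemes}

A formal scheme is normal and excellent if it is locally of the form $\spf R$ with $R$ a normal excellent adic ring. We view it as an adic space. The passage from the analytic locus to the whole space is provided by \cite[Proposition 6.2]{Lou}: if such a formal scheme $\Xf$ is nowhere discrete, then $\oh_{\Xf}(\Xf)\to\oh^+_{\Xf_a}(\Xf_a)$ is an isomorphism.

\begin{proof}[Proof of Corollary \ref{dJ}]
Let $\spf R\subseteq\Xf$ be open, with $R$ normal and excellent, and let $s_1,\dots,s_r$ generate an ideal of definition. The analytic locus of $\spf R$ is covered by charts with rings $\widehat{R_i}[1/s_i]$, where $R_i=R[s_1/s_i,\dots,s_r/s_i]\subseteq R[1/s_i]$ is completed $s_i$-adically. These charts have noetherian rings of definition, and $\Xf_a$ is normal by Lemma \ref{excellent}. Case (b) of Theorem \ref{main} gives $\oh^+_{\Xf_a}(\Xf_a)=\oh^+_{\Xf_a}(\Xf_a\setminus Z)$, and the proposition just quoted yields the first assertion.

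If $\Xf$ is flat over $\spf\oh_K$, then $\pi$ is a topologically nilpotent nonzerodivisor in $R$, so $\Xf$ is nowhere discrete. By flatness, $\pi$ remains a nonzerodivisor on the charts above. Thus $\Xf_\eta=\Xf_a\setminus V(\pi)$ is the complement of a Zariski closed subset of codimension at least $1$, and the first assertion applies.
\end{proof}

\end{document}
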